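\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\quad}

\begin{document}
\title{Linear size and constant stretch:\\ spanners for all translation-invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1989 Peleg and Ullman showed that the hypercube has a spanner with constant stretch and a linear number of edges. In 2026 Krauthgamer and Petruschka asked whether every high-dimensional Euclidean point set has an $O(1)$-spanner with $n^{1+o(1)}$ edges, and gave such a spanner, with three hops, for the Hamming cube. Both constructions rely on the coordinates of the cube. To our knowledge, already for linear codes and for circulant graphs, the best size bound for constant stretch was $n^{1+\Omega(1)}$.

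We show that commutativity alone suffices. \emph{Every} Cayley graph of a finite abelian group has an $O(1)$-spanner with $O(n)$ edges, and so does \emph{every} translation-invariant metric on such a group. The constants do not depend on the group, the generators, the dimension or the norm. This settles the question of Krauthgamer and Petruschka for translation-invariant point sets, with optimal size. We do not settle it for arbitrary point sets.

We complement this result in three ways. First, for binary linear codes our spanners also have constant lightness. Second, for solvable groups of derived length $d$ we show that the best stretch attainable with linear size is $2^{\Theta(d)}$. Third, for Cayley graphs of $\F_2^d$ we show that stretch $17$ is attainable with $14n$ edges, whereas stretch $4$ may require $\Omega(n^{10/9})$ edges.
\end{abstract}

\section{Introduction}

\head{1.1 Cayley Graphs.}
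A spanning subgraph $H$ of a graph $\Gamma$ is a \emph{$t$-spanner} if the endpoints of every edge of $\Gamma$ are at distance at most $t$ in $H$. The number $t$ is its \emph{stretch}. Every $n$-vertex graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges \cite{PS89,ADDJS93}. Graphs of large girth show that stretch $t$ may require $n^{1+\Omega(1/t)}$ edges.

One of the first results on spanners is that the hypercube is much easier: it has a $3$-spanner with $O(n)$ edges \cite{PU89}. The hypercube is a Cayley graph of an abelian group, and it is natural to ask whether this is the reason.

Call a subset $S$ of an abelian group $G$ \emph{symmetric} if $S=-S$ and $0\in S$. The Cayley graph $\Cay(G,S)$ joins distinct $x,y\in G$ whenever $y-x\in S$. These graphs include circulant graphs, tori, and the coset graphs of linear codes. They can be expanders of polynomial degree. Their generators may satisfy no short relations other than those forced by the exponent of the group and by commutativity. We are not aware of a previous bound for this class that improves on $n^{1+O(1/t)}$.

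\begin{theorem}\label{t:cayley}
There is an absolute constant $C$ such that every Cayley graph of an abelian group of order $n$ has a $C$-spanner with at most $Cn$ edges.
\end{theorem}

The spanner cannot in general be a Cayley graph, as the hypercube shows. Nor can it have bounded degree, as the complete graph shows. Our constant $C$ is very large. For groups of exponent two the constants are small, but the stretch $3$ of the hypercube is out of reach.

\begin{theorem}\label{t:binary}
Let $n=2^d$.
\begin{enumerate}
\item Every Cayley graph of $\F_2^d$ has a $17$-spanner with at most $14n$ edges.
\item For infinitely many $d$ there is a Cayley graph of $\F_2^d$ in which every $4$-spanner has $\Omega(n^{10/9})$ edges.
\end{enumerate}
\end{theorem}

We also determine how the stretch deteriorates as the group becomes less commutative.

\begin{theorem}\label{t:solv}
If a solvable group of derived length $d$ acts transitively by automorphisms on an $n$-vertex graph, then the graph has a $2^{O(d)}$-spanner with $2^{O(d)}n$ edges. Conversely, for all $d,m\ge2$ there is a Cayley graph of a finite group of derived length at most $d$ in which every spanner of stretch less than $2^d-1$ has $mn$ edges.
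\end{theorem}

Table \ref{tab1} compares these bounds with the earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline Reference & Graphs & Stretch & Edges\\
\hline Alth\"ofer et al.\ \cite{ADDJS93} & all & $2k-1$ & $O(n^{1+1/k})$\\
\hline Peleg and Ullman \cite{PU89} & hypercube & $3$ & $O(n)$\\
\hline\hline {\bf New} & Cayley graphs of $\F_2^d$ & $17$ & $14n$\\
\hline {\bf New} & abelian Cayley graphs & $O(1)$ & $O(n)$\\
\hline {\bf New} & solvable, derived length $d$ & $2^{O(d)}$ & $2^{O(d)}n$\\
\hline
\end{tabular}
\caption{Spanners of unweighted graphs.}\label{tab1}
\end{table}

\head{1.2 Translation-Invariant Metrics.}
A \emph{$t$-spanner} of a finite metric $(X,\delta)$ is a graph on $X$, with edges weighted by $\delta$, in which every pair $x,y$ is joined by a path of weight at most $t\cdot\delta(x,y)$. Its \emph{(hop-)diameter} is the least $h$ such that these paths can be chosen to have at most $h$ edges. Its \emph{lightness} is its total weight divided by the weight $\omega(MST)$ of a minimum spanning tree.

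Har-Peled, Indyk and Sidiropoulos \cite{HIS13} showed that $n$ points in a Euclidean space of any dimension have an $O(t)$-spanner with $\tilde O(n^{1+1/t^2})$ edges. They also showed that the cube $\{0,1\}^d$ requires $n^{1+\Omega(1/t^2)}$ edges if the diameter is $2$. Krauthgamer and Petruschka \cite{KP26} proved that three hops and $O(n\log\log n)$ edges suffice for the Hamming cube, and raised the following question.

\medskip\noindent{\bf Question 1 (\cite{KP26}).} \emph{Does every $n$-point subset of high-dimensional Euclidean space admit an $O(1)$-spanner with $n^{1+o(1)}$ edges?}
\medskip

After the cube, the natural candidates for a hard instance are linear codes and lattices. We rule out all translation-invariant candidates, Euclidean or not. A metric $\delta$ on an abelian group is \emph{translation-invariant} if $\delta(x+z,y+z)=\delta(x,y)$ for all $x,y,z$. Examples are binary linear codes under any $\ell_p$ norm, quotients of a lattice by a sublattice under any norm, and linear spaces of matrices over a finite field under the rank metric.

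\begin{theorem}\label{t:metric}
Every translation-invariant metric on an abelian group of order $n$ has an $O(1)$-spanner with $O(n)$ edges and diameter $O(\alpha(n))$, where $\alpha$ is the inverse Ackermann function.
\end{theorem}

For binary linear codes we obtain optimal weight as well.

\begin{theorem}\label{t:light}
Every translation-invariant metric on $\F_2^d$ has an $O(1)$-spanner with $O(n)$ edges, lightness $O(1)$ and diameter $O(\log n)$, where $n=2^d$.
\end{theorem}

All implied constants in this paper are absolute. See Table \ref{tab2}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline Reference & Metrics & Stretch & Edges & Diameter & Lightness\\
\hline \cite{HIS13} & Euclidean & $O(t)$ & $\tilde O(n^{1+1/t^2})$ & $O(1)$ & --\\
\hline \cite{KP26} & Hamming cube & $128$ & $O(n\log\log n)$ & $3$ & --\\
\hline\hline {\bf New} & invariant, abelian group & $O(1)$ & $O(n)$ & $O(\alpha(n))$ & --\\
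\hline {\bf New} & invariant, $\F_2^d$ & $O(1)$ & $O(n)$ & $O(\log n)$ & $O(1)$\\
\hline
\end{tabular}
\caption{Spanners of high-dimensional metrics.}\label{tab2}
\end{table}

\head{1.3 Our and Previous Techniques.}
Peleg and Ullman \cite{PU89} split the coordinates of the cube into two halves. A vertex first moves to a word of a Hamming code in one half. Few vertices are reached in this way, so they can afford to keep all their edges in the other half. The construction of \cite{KP26} applies Hamming codes to blocks of coordinates. From these works we take the use of a linear code as a set of hubs, and the idea of treating one part of a point at a time. The difficulty is that a general Cayley graph has no coordinates and is not a product.

We obtain a product structure by hashing. Suppose that $G=\F_2^d$, and let $\pi:G\to Q$ be a random linear map with $|Q|$ slightly smaller than $|S|$. Every point is then close to the kernel of $\pi$, which has $n/|Q|$ elements. This alone gains nothing: the hub edge that simulates an edge $\{x,x+s\}$ depends on both $s$ and $\pi(x)$, so each hub has about $|S||Q|$ edges. However, $Q$ is a product even though the graph is not. We correct each factor of $Q$ by a separate move. Since the moves commute, those of $x$ can be exchanged for those of $x+s$ one factor at a time. An exchange does not depend on the other factors, and so its edge is shared by many pairs.

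Two further obstacles arise in a general abelian group. First, the group may have no useful quotients. We hash to a torus instead, and must control the rounding errors. If the short elements have large order, the errors are small compared with the gain. If they have small order, we find a layer of the group on which no errors occur. Second, both cases need a ball of bounded radius with $|S|^c$ elements, for a large constant $c$. If there is no such ball, then balls grow slowly, and a plain net already gives a sparse graph.

For constant lightness, the number of edges at each scale must be proportional to the size of a net at that scale. This is delicate when the ball is close to a large subgroup. In $\F_2^d$ we locate that subgroup by the polynomial Freiman--Ruzsa theorem \cite{GGMT25}, and hash modulo it.

\head{1.4 Related Work.}
That commuting generators allow sparse rewirings is a basic principle in the theory of cost \cite{Gab00,AGN17}. In that setting the generating set is fixed, and the stretch depends on its size. Benjamini \cite{Ben26} studies invariant additive spanners of a fixed infinite Cayley graph. Basu et al.\ \cite{BKMT26} give optimal spectral sparsifiers for abelian Cayley graphs. Filtser and Neiman \cite{FN22} construct light spanners for arbitrary subsets of high-dimensional $\ell_p$ spaces; for constant stretch their bounds on the lightness are polynomial in $n$.

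\head{1.5 Structure of the Paper.}
Section \ref{s:alg} describes the construction, and Section \ref{s:an} analyzes it and proves Theorems \ref{t:cayley}, \ref{t:metric} and \ref{t:light}. The main step is in Section \ref{s:sieve}. Theorem \ref{t:binary} is proved in Appendix \ref{a:bin}, whose first part shows the main idea in its simplest form. Theorem \ref{t:solv} is proved in Appendix \ref{a:solv}.

\head{1.6 Preliminaries.}
Outside Appendix \ref{a:solv}, $G$ is an abelian group of order $n$. For a set $S$ we write $kS=S+\dots+S$ ($k$ summands). Let $\T=\mathbb R/\Z$ and $[k]=\{1,\dots,k\}$. Loops are discarded whenever a construction produces them.

We need two standard facts about characters, that is, homomorphisms $G\to\T$. Every character of a subgroup extends to $G$. If $g$ has order $r$ and $\chi$ is a uniformly random character, then $\chi(g)$ is uniform in $\frac1r\Z/\Z$.

The next theorem is used only for the diameter in Theorem \ref{t:metric}.

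\begin{theorem}[\cite{Cha87,AS87}]\label{t:short}
For every edge-weighted $n$-vertex tree, the metric of the tree has a $1$-spanner with $O(n)$ edges and diameter $O(\alpha(n))$.
\end{theorem}

The next one is used only for Theorem \ref{t:light}.

\begin{theorem}[\cite{GGMT25}]\label{t:pfr}
If $S\subseteq\F_2^d$ is non-empty and $|S+S|\le K|S|$, then $S$ is covered by at most $2K^{12}$ cosets of a subgroup $L$ with $|L|\le|S|$.
\end{theorem}

Our main technical result concerns a single scale.

\begin{definition}
Let $S\subseteq G$ be symmetric. A \emph{backbone for $S$ of reach $\lambda$} consists of a map $\varphi:G\to G$ and a graph $H$ on $G$ such that:
\begin{enumerate}
\item $\varphi(x)-x\in\lambda S$ for every $x\in G$, and $u-v\in\lambda S$ for every edge $\{u,v\}$ of $H$;
\item whenever $y-x\in S$, the points $\varphi(x)$ and $\varphi(y)$ are joined in $H$ by a path of at most $5$ edges.
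\end{enumerate}
We call $\varphi(x)$ the \emph{hub} of $x$. The \emph{size} of the backbone is the number of edges of $H$.
\end{definition}

\begin{theorem}\label{t:back}
There is an absolute constant $\lambda$ such that every symmetric $S\subseteq G$ has a backbone of reach $\lambda$ and size at most $5n/\sqrt{|S|}$. If $G=\F_2^d$, then there is one of reach $\lambda$ and size at most $20n/|S|$.
\end{theorem}

\section{Algorithm $InvSp$}\label{s:alg}

We build backbones in two ways. Procedure $Pack$ (Section \ref{s:pack}) is used when the sets $kS$ grow slowly, and Procedure $Exchange$ (Section \ref{s:exch}) when they grow fast. Section \ref{s:choose} chooses between them. Section \ref{s:lev} assembles the backbones of different scales into a spanner.

\subsection{Procedure $Pack$}\label{s:pack}

This procedure is Ruzsa's covering argument \cite{Ruz99}. Given an integer $\rho\ge1$, it takes a maximal set $Z\subseteq G$ such that the translates $z+\rho S$, $z\in Z$, are pairwise disjoint. By maximality, every $x$ has a point $\varphi(x)\in Z$ with $\varphi(x)-x\in2\rho S$. The graph $H$ joins $z,z'\in Z$ whenever $z'-z\in(4\rho+1)S$.

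\subsection{Sieves and Procedure $Exchange$}\label{s:exch}

A sieve consists of four hash functions. Each of them can be brought into a target set by a short move that hardly affects the other three.

\begin{definition}
A \emph{sieve of radius $\rho$} consists, for each $i\in[4]$, of a homomorphism $\pi_i$ from $G$ to an abelian group $Q_i$, a \emph{target} $P_i\subseteq Q_i$, an \emph{error set} $U_i\subseteq Q_i$, and a set of \emph{moves} $A_i\subseteq2\rho S$, such that:
\begin{itemize}
\item[(S1)] for every $x\in G$ there is a move $a_i(x)\in A_i$ with $\pi_i(x+a_i(x))\in P_i$;
\item[(S2)] $\pi_j(A_i)\subseteq U_j$ for all $j\ne i$.
\end{itemize}
Let $N$ be the maximum, over all $g_1\in Q_1,\dots,g_4\in Q_4$, of the number of points $w\in G$ that satisfy
\[
\pi_i(w)\in g_i+P_i+3U_i\qquad\text{for all }i\in[4].
\]
The \emph{load} of the sieve is $N\cdot\max_i|A_i|^2$.
\end{definition}

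Given a sieve, Procedure $Exchange$ fixes the moves $a_i(x)$ and sets
\[
\varphi(x)=x+a_1(x)+a_2(x)+a_3(x)+a_4(x).
\]
For every $x\in G$ and $s\in S$ it puts $y=x+s$ and defines
\begin{equation}\label{e:w}
w_j=y+\sum_{i\le j}a_i(y)+\sum_{i>j}a_i(x),\qquad j=0,\dots,4.
\end{equation}
Thus $w_0=\varphi(x)+s$ and $w_4=\varphi(y)$. The sequence $\varphi(x),w_0,\dots,w_4$ is the \emph{route} of $(x,s)$. The graph $H$ consists of all pairs that are consecutive on some route.

\subsection{Procedure $Backbone$}\label{s:choose}

Fix $p=3^{17}$. Let $\kappa$ be the number of prime factors of $(p-1)!$, counted with multiplicity. Let $J\ge9$ be an integer with $(3/2)^J\ge486\kappa$, and set $\lambda=8\cdot6^J+8$.

If $S=\{0\}$, the procedure returns the identity map and the empty graph. Otherwise, if
\begin{equation}\label{e:slow}
|6^{j+1}S|\le|6^jS|^{3/2}
\end{equation}
for some $0\le j<J$, it runs Procedure $Pack$ with $\rho=6^j$. If there is no such $j$, it runs Procedure $Exchange$ on the sieve of radius $6^J$ supplied by Lemma \ref{l:sieve} below.

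For $G=\F_2^d$ we use a refinement of this procedure, described in Section \ref{s:two}.

\subsection{The Levels}\label{s:lev}

Let $\delta$ be a translation-invariant metric on $G$, with $n\ge2$, scaled so that the smallest positive distance is $2$. Let $h$ be the least integer such that all distances are at most $2^h$. Write $B(r)=\{g:\delta(0,g)\le r\}$, which is a symmetric set, and let $\beta(i)=|B(2^i)|$ for $i\in\Z$.

Algorithm $InvSp$ first builds the usual hierarchy of nets (see, e.g., \cite{GGN04}). Let $N_0=G$. For $i\in[h]$ let $N_i$ be a maximal subset of $N_{i-1}$ whose pairwise distances exceed $2^i$. Then $N_h$ is a single point. Each point of $N_{i-1}\setminus N_i$ is joined to a parent in $N_i$ at distance at most $2^i$. These edges form a spanning tree $T$ of $G$.

A level $i\in[h]$ is \emph{active} if some distance lies in $(2^{i-1},2^i]$. For each active level $i$, the algorithm builds a backbone $(\varphi_i,H_i)$ for $S_i=B(5\cdot2^i)$. Let $E_i$ consist of the edges of $H_i$ and the edges $\{z,\varphi_i(z)\}$, $z\in N_i$. The output $\tilde H$ is the union of $T$ and the sets $E_i$.

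\section{Analysis}\label{s:an}

Sections \ref{s:basic}--\ref{s:two} prove Theorem \ref{t:back}. Sections \ref{s:size} and \ref{s:wt} analyze the spanner $\tilde H$.

\subsection{Packings and Routes}\label{s:basic}

\begin{lemma}\label{l:pack}
Procedure $Pack$ returns a backbone of reach $5\rho$ and size at most $n|6\rho S|/|\rho S|^2$.
\end{lemma}
\begin{proof}
If $y-x\in S$ then $\varphi(y)-\varphi(x)\in(4\rho+1)S$, so the two hubs are equal or adjacent. The bound on the reach is immediate. By disjointness, $|Z|\le n/|\rho S|$. For the neighbors $z'$ of a point $z$, the sets $z'+\rho S$ are disjoint subsets of $z+6\rho S$. Hence all degrees are at most $|6\rho S|/|\rho S|$.
\end{proof}

\begin{lemma}\label{l:exch}
Given a sieve of radius $\rho$ and load $\Lambda$, Procedure $Exchange$ returns a backbone of reach $8\rho$ and size at most $5|S|\Lambda$.
\end{lemma}
\begin{proof}
We have $\varphi(x)-x\in8\rho S$. The steps of a route are $s$ and $a_j(y)-a_j(x)\in4\rho S$, for $j\in[4]$. So the output is a backbone of reach $8\rho$.

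To count edges, fix $s$ and $j$, and let $x$ vary. If $i\le j$, then by (\ref{e:w}) the point $w_j$ is the sum of $y+a_i(y)$ and three moves whose indices differ from $i$. If $i>j$, then $w_j$ is the sum of $s$, of $x+a_i(x)$, and of three such moves. By (S1) and (S2),
\begin{equation}\label{e:where}
\pi_i(w_j)\in\begin{cases}P_i+3U_i&\text{if }i\le j,\\ \pi_i(s)+P_i+3U_i&\text{if }i>j.\end{cases}
\end{equation}
These conditions do not involve $x$, so $w_j$ takes at most $N$ values.

The first edge of a route is determined by $s$ and $w_0$, so there are at most $|S|N$ first edges. For $j\in[4]$, the edge $\{w_{j-1},w_j\}$ is determined by $w_j$, $a_j(x)$ and $a_j(y)$, so there are at most $|S|N|A_j|^2$ such edges. Summing the five bounds proves the lemma.
\end{proof}

\subsection{Existence of Sieves}\label{s:sieve}

We begin with a standard property of linear hashing.

\begin{lemma}\label{l:hash}
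Let $q$ be a prime, let $V$ be a finite vector space over $\F_q$, and let $Y\subseteq V$ satisfy $|Y|\ge2q^k$. Then there is a linear map $\pi:V\to\F_q^k$ with $\pi(Y-Y)=\F_q^k$.
\end{lemma}
\begin{proof}
For a uniformly random linear map, the expected number of ordered pairs $(y,y')\in Y^2$ with $\pi(y)=\pi(y')$ is at most $|Y|+|Y|^2/q^k\le\frac32|Y|^2/q^k$. Fix a map that meets this bound. By the Cauchy--Schwarz inequality, $|\pi(Y)|\ge\frac23q^k$. Hence $\pi(Y)$ intersects each of its translates.
\end{proof}

The following lemma is the core of the analysis. It says that any large set of short elements yields a sieve, whatever the structure of $G$.

\begin{lemma}\label{l:sieve}
Let $\ell\ge1$ be an integer. If $|\rho S|\ge p^{9\kappa\ell}$, then there is a sieve of radius $\rho$ and load at most $n/4^\ell$.
\end{lemma}

We prove it through two claims. In both, $Q_i=\T^\ell$, and we write $\pi=(\pi_1,\dots,\pi_4):G\to\T^{4\ell}$. Let $R=\rho S$, so that $R-R=2\rho S$. Let $G[d]$ be the subgroup of elements whose order divides $d$. Put
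\[
e=(p-1)!,\qquad m=(p/3)^{4\ell}=3^{64\ell}.
\]

\begin{claim}[large orders]\label{c:large}
If $R$ meets at least $m$ cosets of $G[e]$, then the required sieve exists.
\end{claim}
\begin{proof}
\emph{The hash functions.} Choose $m$ elements of $R$ in distinct cosets of $G[e]$. The difference $g$ of any two of them has an order $r$ that does not divide $(p-1)!$, so $r\ge p$. The arc $I=(-1/p,1/p)$ contains at most $2r/p+1$ points of $\frac1r\Z/\Z$. Hence a random character maps $g$ into $I$ with probability at most $3/p$.

Let the $4\ell$ coordinates of $\pi$ be independent random characters. Then $\pi(g)\in I^{4\ell}$ with probability at most $1/m$. For some choice of $\pi$, this happens for fewer than $m/2$ of the $\binom m2$ pairs. Deleting one element of each such pair leaves a set $Y\subseteq R$ with
\begin{equation}\label{e:sep}
|Y|\ge m/2,\qquad \pi(y-y')\notin I^{4\ell}\quad\text{for all distinct }y,y'\in Y.
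\end{equation}

\emph{The moves.} For $v\in\T^\ell$ let $c(v)\in\Z_p^\ell$ be the \emph{cell} of $v$, defined by $v\in c(v)/p+[0,1/p)^\ell$. By (\ref{e:sep}), the tuples $(c(\pi_1y),\dots,c(\pi_4y))$, $y\in Y$, are distinct.

Fix $i\in[4]$. By the pigeonhole principle there is a set $Y_i\subseteq Y$ on which the three cells $c(\pi_jy)$, $j\ne i$, are constant, and
\[
|Y_i|\ge\frac{m}{2p^{3\ell}}=\frac{p^\ell}{2\cdot81^\ell}.
\]
The set $D_i=\{c(\pi_iy):y\in Y_i\}$ has exactly $|Y_i|$ elements. Let $W_i\subseteq\Z_p^\ell$ be a maximal set such that the translates $w+D_i$, $w\in W_i$, are disjoint. Then $|W_i|\le2\cdot81^\ell$. By maximality, for every $u\in\Z_p^\ell$ there are $y_u,y'_u\in Y_i$ with
\[
u+c(\pi_iy_u)-c(\pi_iy'_u)\in W_i.
\]
Define
\[
A_i=\{y_u-y'_u:u\in\Z_p^\ell\},\qquad P_i=W_i/p+(-1/p,2/p)^\ell,\qquad U_i=I^\ell.
\]
If $c(\pi_ix)=u$ then $\pi_i(x+y_u-y'_u)\in P_i$, which gives (S1). For $j\ne i$ the points $\pi_jy_u$ and $\pi_jy'_u$ lie in the same cell, which gives (S2). Also $A_i\subseteq R-R$ and $|A_i|\le p^\ell=3^{17\ell}$.

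\emph{The load.} Call a translate of $[0,1/p)^{4\ell}$ a \emph{cube}. Let $X\subseteq G$ be the preimage of a cube under $\pi$. By (\ref{e:sep}) the sets $X+y$, $y\in Y$, are disjoint, so $|X|\le2n/m$.

We have $P_i+3U_i\subseteq W_i/p+(-4/p,5/p)^\ell$. So any translate of $\prod_i(P_i+3U_i)$ is covered by at most $\prod_i9^\ell|W_i|\le16\cdot3^{24\ell}$ cubes. The load is therefore at most
\[
16\cdot3^{24\ell}\cdot\frac{2n}{3^{64\ell}}\cdot3^{34\ell}=\frac{32n}{729^\ell}\le\frac n{4^\ell}.\qedhere
\]
\end{proof}

\begin{claim}[small orders]\label{c:small}
If some coset of $G[e]$ contains at least $p^{5\kappa\ell}$ elements of $R$, then the required sieve exists.
\end{claim}
\begin{proof}
\emph{The hash functions.} Take a chain of divisors $1=d_0\mid d_1\mid\dots\mid d_\kappa=e$ in which every ratio $d_j/d_{j-1}$ is prime. Let $\tau_j$ be the largest number of elements of $R$ in one coset of $G[d_j]$. Since $\tau_0=1$ and $\tau_\kappa\ge p^{5\kappa\ell}$, there is an index $j$ with $\tau_j/\tau_{j-1}\ge p^{5\ell}$. Put $q=d_j/d_{j-1}$, a prime smaller than $p$.

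The quotient $V=G[d_j]/G[d_{j-1}]$ is a vector space over $\F_q$. Take $\tau_j$ elements of $R$ in one coset of $G[d_j]$, and translate them to a set $Y\subseteq G[d_j]$. Then $Y-Y\subseteq R-R$, and the image of $Y$ in $V$ has at least $\tau_j/\tau_{j-1}\ge2q^{4\ell}$ elements.

Identify $\F_q$ with the subgroup $C_q=\frac1q\Z/\Z$ of $\T$. Lemma \ref{l:hash} gives a homomorphism $G[d_j]\to C_q^{4\ell}$ that maps $Y-Y$ onto $C_q^{4\ell}$. Extend it, coordinate by coordinate, to a homomorphism $\pi:G\to\T^{4\ell}$.

\emph{The moves.} For each $v\in C_q^\ell$, put into $A_i$ one element $a\in Y-Y$ such that $\pi_i(a)=v$ and the other three hash values of $a$ are zero. Let $P_i=[0,1/q)^\ell$ and $U_i=\{0\}$. Then (S2) holds by construction, and (S1) holds because $P_i+C_q^\ell=\T^\ell$.

\emph{The load.} Let $X$ be the preimage of a translate of $[0,1/q)^{4\ell}$. Elements with distinct hash values in $C_q^{4\ell}$ translate $X$ to disjoint sets, so $|X|\le n/q^{4\ell}$. As $|A_i|=q^\ell$, the load is at most $n/q^{2\ell}\le n/4^\ell$.
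\end{proof}

\begin{proof}[Proof of Lemma \ref{l:sieve}]
If neither claim applies, then $|R|<m\cdot p^{5\kappa\ell}\le p^{9\kappa\ell}$, a contradiction.
\end{proof}

\begin{lemma}\label{l:gen}
Procedure $Backbone$ returns a backbone of reach $\lambda$ and size at most $5n/\sqrt{|S|}$.
\end{lemma}
\begin{proof}
Assume $|S|\ge2$. If (\ref{e:slow}) holds for some $j<J$, then by Lemma \ref{l:pack} the size is at most $n/\sqrt{|6^jS|}\le n/\sqrt{|S|}$.

Otherwise $|6^JS|\ge|S|^{(3/2)^J}\ge|S|^{486\kappa}$. Let $\ell=\lceil\log_2|S|\rceil$. Since $|S|^2\ge2^\ell$ and $p<2^{27}$, we get $|6^JS|\ge2^{243\kappa\ell}\ge p^{9\kappa\ell}$. Lemma \ref{l:sieve} gives a sieve of radius $6^J$ and load at most $n/|S|^2$. By Lemma \ref{l:exch} the size is at most $5n/|S|$.

In both cases the reach is at most $8\cdot6^J$.
\end{proof}

\subsection{Groups of Exponent Two}\label{s:two}

We now save the full factor $|S|$. Growth is measured relative to $|S|$, and the routes are rounded to a packing.

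\begin{lemma}\label{l:two}
If $G=\F_2^d$, then $S$ has a backbone of reach $\lambda$ and size at most $20n/|S|$.
\end{lemma}
\begin{proof}
Put $K_j=|6^jS|/|S|$. If $K_{j+1}\le2K_j^2$ for some $0\le j\le8$, then Lemma \ref{l:pack} with $\rho=6^j$ gives size at most $2n/|S|$. So assume that there is no such $j$, and let $K=K_2$. Then $K>8$ and $K_9\ge K^{128}$.

\emph{The sieve.} Since $|2S|\le K|S|$, Theorem \ref{t:pfr} gives a subgroup $L$ with $|L|\le|S|$ such that the number $M$ of cosets of $L$ that meet $S$ is at most $K^{13}$. Let $\ell$ be the least integer with $4^\ell\ge K^{40}$. The set $R=6^9S$ meets at least $|R|/|L|\ge K^{128}$ cosets of $L$, and
\[
K^{128}\ge32K^{80}>2\cdot2^{4\ell}.
\]
By Lemma \ref{l:hash}, applied in $G/L$, there is a linear map $\pi=(\pi_1,\dots,\pi_4):G\to(\F_2^\ell)^4$ that vanishes on $L$ and maps $R-R$ onto $(\F_2^\ell)^4$.

For each $v\in\F_2^\ell$, put into $A_i$ one element $a\in R-R$ such that $\pi_i(a)=v$ and the other three hash values of $a$ are zero. With $P_i=U_i=\{0\}$ this is a sieve of radius $6^9$. Let $(\varphi,H)$ be the output of Procedure $Exchange$.

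We have $\pi(\varphi(x))=0$. By (\ref{e:where}), $\pi(w_j)$ is obtained from $\pi(s)$ by setting the first $j$ blocks to zero. As $|\pi(S)|\le M$, the vertices of all routes have at most $5M$ hash values. Let $W$ be the preimage of these values. Then $W+L=W$ and $|W|\le5Mn/16^\ell$.

\emph{Rounding.} Let $D=2S\cap L$. Some coset of $L$ contains at least $|S|/M$ elements of $S$, so $|D|\ge|S|/M$. Let $Z\subseteq W$ be a maximal set such that the translates $z+D$, $z\in Z$, are disjoint. They all lie in $W$, and so
\[
|Z|\le\frac{|W|}{|D|}\le\frac{5M^2n}{16^\ell|S|}.
\]
By maximality every $w\in W$ has a point $\nu(w)\in Z$ with $\nu(w)-w\in2D\subseteq4S$. Replace $\varphi$ by $\nu\circ\varphi$, and replace every edge $\{u,v\}$ of $H$ by $\{\nu(u),\nu(v)\}$. The result is a backbone of reach $8\cdot6^9+8\le\lambda$.

\emph{The size.} The endpoints of an old edge differ by an element of $S$ or of some $A_i+A_i$. Hence every new neighbor of $z\in Z$ lies in $z+a+9S$ for some $a\in\bigcup_i(A_i+A_i)$. (This union contains $0$.) There are at most $4\cdot4^\ell$ choices of $a$. For each of them, the sets $z'+D$ with $z'\in Z\cap(z+a+9S)$ are disjoint subsets of $z+a+11S$. So the number of such $z'$ is at most $|11S|/|D|\le KM$. The size is therefore at most
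\[
\frac{5M^2n}{16^\ell|S|}\cdot4\cdot4^\ell\cdot KM=\frac{20n}{|S|}\cdot\frac{M^3K}{4^\ell}\le\frac{20n}{|S|}.\qedhere
\]
\end{proof}

Lemmas \ref{l:gen} and \ref{l:two} prove Theorem \ref{t:back}.

\subsection{Number of Edges, Stretch and Diameter}\label{s:size}

The balls of radius $2^{i-1}$ around the points of $N_i$ are disjoint, and all have the same size. Hence
\begin{equation}\label{e:net}
|N_i|\le n/\beta(i-1),\qquad 0\le i\le h.
\end{equation}

\begin{lemma}\label{l:size}
There are $O(\log n)$ active levels, and $\tilde H$ has $O(n)$ edges.
\end{lemma}
\begin{proof}
Let $i$ be active, and take $g$ with $2^{i-1}<\delta(0,g)\le2^i$. The sets $B(2^{i-2})$ and $g+B(2^{i-2})$ are disjoint subsets of $B(2^{i+1})$, so $\beta(i+1)\ge2\beta(i-2)$.

Let $i_1<i_2<\cdots$ be the active levels. As $i_{k+3}-2\ge i_k+1$, we get $\beta(i_k-2)\ge2^{\lfloor(k-1)/3\rfloor}$. Since $\beta\le n$, there are $O(\log n)$ active levels. By (\ref{e:net}) and Theorem \ref{t:back},
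\[
|E_{i_k}|\le\frac n{\beta(i_k-1)}+\frac{20n}{\sqrt{|S_{i_k}|}}\le\frac{21n}{\sqrt{\beta(i_k-2)}}.
\]
These bounds sum to $O(n)$, and $T$ has $n-1$ edges.
\end{proof}

\begin{lemma}\label{l:str}
Any two distinct points $x,y$ are joined in $\tilde H$ by a walk of weight at most $(70\lambda+8)\delta(x,y)$ that consists of two paths of $T$ and at most $7$ other edges. Moreover, $T$ has depth $O(\log n)$.
\end{lemma}
\begin{proof}
Let $i$ satisfy $2^{i-1}<\delta(x,y)\le2^i$. This level is active. Let $x'$ be the first point of $N_i$ on the path of $T$ from $x$ to the root, and define $y'$ likewise. The paths from $x$ to $x'$ and from $y$ to $y'$ each have weight at most $2+4+\dots+2^i<2^{i+1}$. Hence $y'-x'\in S_i$.

So $E_i$ contains a walk from $x'$ to $y'$, through $\varphi_i(x')$ and $\varphi_i(y')$, with at most $7$ edges. Each of them has weight at most $5\lambda\cdot2^i$. The total weight is at most $(35\lambda+4)2^i\le(70\lambda+8)\delta(x,y)$.

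If $N_i\ne N_{i-1}$, then two points of $N_{i-1}$ are at a distance in $(2^{i-1},2^i]$, so level $i$ is active. Thus the depth of $T$ is at most the number of active levels.
\end{proof}

\subsection{Weight}\label{s:wt}

In this section $G=\F_2^d$, and the backbones are those of Lemma \ref{l:two}. For $i\in\Z$ let $f(i)=2^in/\beta(i)$, and let $\gamma(i)$ be the index in $G$ of the subgroup generated by $B(2^i)$. The next lemma says that a ball either grows fast or fills this subgroup.

\begin{lemma}\label{l:grow}
For every $i\in\Z$ we have $f(i+5)\le f(i)/32+32\cdot2^i\gamma(i)$.
\end{lemma}
\begin{proof}
Let $S=B(2^i)$, so that $32S\subseteq B(2^{i+5})$. If $32S$ is the whole subgroup generated by $S$, then $\beta(i+5)\ge n/\gamma(i)$, and $f(i+5)\le32\cdot2^i\gamma(i)$.

Otherwise some element $s_1+\dots+s_{30}$, with all $s_k\in S$, is not a sum of fewer than $30$ elements of $S$. By commutativity, none of its subsums can be shortened either. Split the summands into ten triples, and consider the $2^{10}$ sums of sets of triples. Since $G$ has exponent two, the difference of any two of them is the sum of a non-empty set of triples. It is therefore not in $2S$. So the translates of $S$ by these sums are $2^{10}$ disjoint subsets of $31S$. Hence $\beta(i+5)\ge2^{10}\beta(i)$, and $f(i+5)\le f(i)/32$.
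\end{proof}

\begin{lemma}\label{l:wt}
The weight of $\tilde H$ is $O(\omega(MST))$.
\end{lemma}
\begin{proof}
Let $F=\sum_{i\le h}f(i)$, which is finite since $f(i)\le2^in$. By (\ref{e:net}), the weight of $T$ is at most $\sum_{i=1}^h2^i|N_{i-1}|\le4F$. By (\ref{e:net}) and Lemma \ref{l:two}, the weight of $E_i$ is at most
\[
5\lambda2^i\left(\frac n{\beta(i-1)}+\frac{20n}{\beta(i)}\right)=O(f(i-1)+f(i)).
\]
So $\tilde H$ has weight $O(F)$. Summing Lemma \ref{l:grow} over $i\le h-5$ gives
\[
F\le F/32+32\sum_{i\le h}2^i\gamma(i).
\]

Points in distinct cosets of the subgroup generated by $B(2^i)$ are more than $2^i$ apart. So every spanning tree has at least $\gamma(i)-1$ edges heavier than $2^i$. An edge of weight $w$ satisfies $\sum_{i:2^i<w}2^i<2w$, and hence $\sum_i2^i(\gamma(i)-1)\le2\omega(MST)$. Finally, some distance exceeds $2^{h-1}$, so $\sum_{i\le h}2^i\le4\omega(MST)$. Thus $F=O(\omega(MST))$.
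\end{proof}

\head{Deriving Theorems \ref{t:cayley}, \ref{t:metric} and \ref{t:light}.}
For Theorem \ref{t:cayley}, take a backbone $(\varphi,H)$ for $S$ from Theorem \ref{t:back}. Replace every edge of $H$, and every pair $\{x,\varphi(x)\}$, by a path of at most $\lambda$ edges of $\Cay(G,S)$. The union of these paths has at most $6\lambda n$ edges and stretch at most $7\lambda$.

For Theorem \ref{t:metric}, add to $\tilde H$ the $O(n)$ edges that Theorem \ref{t:short} gives for $T$. Weighting these edges by $\delta$ instead of by the tree metric can only shorten them. Each of the two tree paths in Lemma \ref{l:str} can now be replaced by a path with $O(\alpha(n))$ edges and no greater weight. Lemma \ref{l:size} bounds the size.

Theorem \ref{t:light} follows from Lemmas \ref{l:size}, \ref{l:str} and \ref{l:wt}. We do not know whether constant lightness can be attained in all abelian groups.

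\appendix
\section{Proof of Theorem \ref{t:binary}}\label{a:bin}

\head{The upper bound.}
Let $S\subseteq\F_2^d$ be symmetric, with $|S|\ge2$. Let $\ell\ge0$ be the integer with $2\cdot4^\ell\le|S|<8\cdot4^\ell$. By Lemma \ref{l:hash} there is a linear map $\pi=(\pi_1,\pi_2)$ that maps $2S$ onto $\F_2^\ell\times\F_2^\ell$. For $u\in\F_2^\ell$ choose $b_1(u),b_2(u)\in2S$ with hash values $(u,0)$ and $(0,u)$, respectively. Take the following pairs, where $i\in\{1,2\}$:
\begin{itemize}
\item[(a)] $\{v,v+b_i(\pi_iv)\}$ for all $v$;
\item[(b)] $\{v,v+b_i(u)\}$ for all $u$ and all $v$ with $\pi_{3-i}(v)=0$;
\item[(c)] $\{v,v+s\}$ for all $s\in S$ and all $v$ with $\pi(v)=0$.
\end{itemize}
There are at most $2n$ pairs of type (a). Each pair of type (b) arises from both of its endpoints, so there are at most $n$ of them. There are at most $|S|n/4^\ell<8n$ pairs of type (c). Replace each pair of type (a) or (b) by a path of at most two edges. This gives at most $14n$ edges.

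Let $y=x+s$ with $s\in S$, and write $x_i,y_i,s_i$ for the hash values. Starting from $x$, add the following elements in turn.
\[
\begin{array}{c|c|c}
\text{element added}&\text{hash value reached}&\text{type of pair}\\\hline
b_1(x_1)&(0,x_2)&\text{(a)}\\
b_2(x_2)&(0,0)&\text{(a)}\\
s&(s_1,s_2)&\text{(c)}\\
b_1(s_1)&(0,s_2)&\text{(a)}\\
b_2(x_2)&(0,y_2)&\text{(b)}\\
b_2(y_2)&(0,0)&\text{(b)}\\
b_1(s_1)&(s_1,0)&\text{(b)}\\
b_1(x_1)&(y_1,0)&\text{(b)}\\
b_2(y_2)&(y_1,y_2)&\text{(a)}
\end{array}
\]
The elements other than $s$ cancel in pairs, so the walk ends at $y$. Its length is at most $8\cdot2+1=17$.

\head{The lower bound.}
For $k\ge2$ let $E=\F_{2^k}$, $G=E^3$ and $M=2^k-1$. Take the $M$ generators $(\xi,\xi^3,\xi^5)$, $\xi\in E\setminus\{0\}$, which are the parity-check columns of a BCH code. We use two classical facts \cite[Chapters 7 and 9]{MS77}. By the BCH bound, no non-empty set of at most six generators sums to zero. By the Carlitz--Uchiyama bound, every non-trivial eigenvalue
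\[
\sum_{\xi\ne0}(-1)^{\mathrm{Tr}(c_1\xi+c_3\xi^3+c_5\xi^5)},\qquad (c_1,c_3,c_5)\ne0,
\]
of the Cayley graph has absolute value at most $4\cdot2^{k/2}+1\le6\sqrt M$. By the expander mixing lemma, a vertex set $U$ therefore spans at most $\frac12|U|(M|U|/n+6\sqrt M)$ edges.

Let $H$ be a $4$-spanner with $\mu n$ edges. It has no isolated vertices, so $\mu\ge1/2$. For a generator $a$ let $U_a$ be the set of vertices $x$ with $\{x,x+a\}\in H$. Then $\sum_a|U_a|=2\mu n$.

Consider an edge $\{x,x+b\}\notin H$ and a simple path of at most four edges of $H$ between its endpoints. On the resulting cycle every generator appears an even number of times. Hence the steps of the path are $a,b,a$ for some generator $a$. Its middle edge has both endpoints in $U_a$, and this edge and $a$ together determine $\{x,x+b\}$. So the number of edges missing from $H$ is at most $\sum_ae_H(U_a)$, where $e_H(U)$ counts the edges of $H$ inside $U$.

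Put $\theta=\sqrt{\mu/M}$. At most $2\mu/\theta$ generators have $|U_a|>\theta n$, and each contributes at most $\mu n$ to the sum. The others contribute at most $(M\theta+6\sqrt M)\mu n$ in total. The Cayley graph has $Mn/2$ edges, so
\[
M/2\le\mu\bigl(1+3\sqrt{\mu M}+6\sqrt M\bigr).
\]
It follows that $\mu=\Omega(M^{1/3})=\Omega(n^{1/9})$.\qed

\section{Proof of Theorem \ref{t:solv}}\label{a:solv}

\head{The upper bound.}
Let $C$ be the constant of Theorem \ref{t:cayley}. We show by induction on $d$ that there is a $t_d$-spanner with at most $\mu_dn$ edges, where $t_0=\mu_0=0$ and
\[
t_d=t_{d-1}+C(t_{d-1}+1),\qquad\mu_d=2\mu_{d-1}+C(t_{d-1}+1).
\]
Both sequences are $2^{O(d)}$. For $d=0$ the graph is a single vertex.

Let a group of derived length $d\ge1$ act transitively on $\Gamma$, and let $A$ be the last non-trivial term of its derived series. As $A$ is normal, its orbits all have the same size $r$. Let $\Gamma'$ be the graph on the $n/r$ orbits, in which two distinct orbits are adjacent if some edge of $\Gamma$ joins them. The quotient group acts transitively on $\Gamma'$, so $\Gamma'$ has a $t_{d-1}$-spanner $H'$ with at most $\mu_{d-1}n/r$ edges.

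For every edge $\{O,O'\}$ of $H'$, each vertex of $O$ has a neighbor in $O'$ and vice versa, because $A$ is transitive on both orbits. Keep one such edge for each of these $2r$ vertices. This takes at most $2\mu_{d-1}n$ edges.

For every orbit $O$, let $\Gamma_O$ join the pairs in $O$ whose distance in $\Gamma$ is at most $t_{d-1}+1$. The abelian group $A$ acts transitively on $\Gamma_O$, so $\Gamma_O$ is a Cayley graph of a quotient of $A$. Apply Theorem \ref{t:cayley}, which does not require connectivity, and replace each edge of the resulting spanner by a shortest path of $\Gamma$. This takes at most $C(t_{d-1}+1)n$ edges in total.

Now let $\{x,y\}$ be an edge of $\Gamma$. Lifting a path of $H'$ leads from $x$, in at most $t_{d-1}$ steps, to a vertex $y'$ in the orbit $O$ of $y$. The vertices $y'$ and $y$ are equal or adjacent in $\Gamma_O$. So at most $C(t_{d-1}+1)$ further steps lead to $y$.

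\head{The lower bound.}
We use the well-known iterated $\Z_2$-homology covers (see, e.g., \cite{AGS12}). Let $F_0$ be the free group of rank $m$, and let $F_{i+1}$ be the subgroup generated by the squares of the elements of $F_i$. Each $F_i$ is normal in $F_0$, and each $F_i/F_{i+1}$ is a finite abelian group. So $F_0/F_d$ is finite and has derived length at most $d$.

Let $g_i$ be the length of a shortest non-trivial reduced word in $F_i$. Such a word in $F_{i+1}$ traces a closed non-backtracking walk in the Cayley multigraph of $F_0/F_i$. This walk contains a cycle, whose length is at least $g_i$. It traverses every edge an even number of times, since the word is a product of squares of elements of $F_i$. Hence $g_{i+1}\ge2g_i$, and $g_d\ge2^d$.

For $d\ge2$ the Cayley graph of $F_0/F_d$ is thus simple and $2m$-regular, and its girth is at least $2^d$. A spanner of stretch less than $2^d-1$ must keep all of its $mn$ edges.\qed

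\end{document}
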